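# The zeros of the diamond product of two arbitrary real-rooted polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brändén proved that the diamond product $f\diamond h$ is real-rooted if $f$ is real-rooted and all zeros of $h$ lie in $[-1,0]$, and that $f\mapsto f\diamond h$ then preserves interlacing. We remove the restriction on the zeros of $h$. Given the numbers of zeros of two real-rooted polynomials in $(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$, we determine exactly which numbers occur for their diamond product. This gives the optimal bound on its number of non-real zeros. The interlacing statement becomes a special case of an exact Cauchy index formula, valid for a large family of bilinear products.

## 1. Introduction

Zeros are counted with multiplicity, and $N_I(f)$ is the number of zeros of $f$ in $I$. A *real-rooted* polynomial is a nonzero real polynomial with only real zeros. For $f$ with only simple real zeros, we write $g\prec f$ if $\deg g=\deg f-1$, the leading coefficients have the same sign, and $g$ has a zero strictly between any two consecutive zeros of $f$.

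Fix $r>0$ and let $(r)_k=r(r+1)\cdots(r+k-1)$. Define
$$
f\diamond h=\sum_{k\ge0}\frac{f^{(k)}(x)\,h^{(k)}(x)}{k!\,(r)_k}\,x^k(x+1)^k .
$$
For $r=1$ this is the usual diamond product. It describes disjoint unions of labelled posets and Hadamard products of Ehrhart series. For general $r$ it is the weighted product of [6].

### Previous results

* Wagner [12] proved, for $r=1$, that if $f$ and $h$ have all their zeros in $[-1,0]$, then so does $f\diamond h$.
* Brändén [2, Theorem 12] proved, for $r=1$, that if $h$ has all its zeros in $[-1,0]$, then $f\mapsto f\diamond h$ preserves real-rootedness and interlacing. If the zeros of $h$ are simple and lie in $(-1,0)$, then $g\prec f$ implies $g\diamond h\prec f\diamond h$. This is the theorem we improve.
* Brändén [3, Theorem 3.11] extended the real-rootedness statement to products in which $1/(r)_k$ is replaced by any nonnegative multiplier sequence. Cheng and Xin [6] obtained the weighted form of Wagner's theorem for every $r>0$.
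* Fisk [7, §11.14] obtained real-rootedness for further pairs of factors, under half-line conditions on their zeros.
* Wagner's theorem also has a multivariate extension [5], and analogues for ultra log-concavity [4] and log-concavity [10].

The real-rootedness theorems above say nothing if, for example, $f$ and $h$ both have a positive zero. For a different operation, the Schur–Szegő composition, Kostov [9] determined all possible numbers of positive and negative zeros for real-rooted factors. We solve the corresponding problem for the diamond product.

### New results

The *type* of a nonzero real polynomial is the triple of its numbers of zeros in $(-\infty,-1)$, $[-1,0]$ and $(0,\infty)$.

**Theorem A.** *Let $a=(a_-,a_0,a_+)$, $b=(b_-,b_0,b_+)$ and $c=(c_-,c_0,c_+)$ be triples of nonnegative integers. There exist real-rooted $f$ and $h$ of types $a$ and $b$, not vanishing at $0$ or $-1$, with $f\diamond h$ of type $c$, if and only if*

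1. $c_0\ge a_0+b_0$;
2. $|a_+-b_+|\le c_+\le a_++b_+$ *and* $|a_--b_-|\le c_-\le a_-+b_-$;
3. $c\equiv a+b \pmod 2$ *in each coordinate;*
4. $c_-+c_0+c_+\le (a_-+a_0+a_+)+(b_-+b_0+b_+)$.

**Corollary B.** *Let $f$ and $h$ be any real-rooted polynomials, of types $a$ and $b$, with zeros at $0$ and $-1$ allowed. Then $f\diamond h$ has at least $a_0+b_0$ zeros in $[-1,0]$, and at most*
$$
2\min(a_+,b_+)+2\min(a_-,b_-)
$$
*non-real zeros. For every pair of types, both bounds are attained simultaneously.*

Wagner's theorem is the case $a_\pm=b_\pm=0$, and Brändén's real-rootedness theorem is the case $b_\pm=0$. Up to exchanging the factors, the only other types that force real-rootedness are those with $a_-=b_+=0$. We do not claim real-rootedness in that half-line case as new; compare [7].

The next theorem extends the interlacing statement.

**Theorem C.** *Let $h$ be real-rooted with simple zeros and $h(0)h(-1)\ne0$. Let $\kappa$ be the number of its zeros outside $[-1,0]$. Let $F\in\mathbb C[x]$ be nonconstant, with all its zeros in the open lower half-plane. Then $F\diamond h$ has no real zeros, and it has exactly $\kappa$ zeros in the upper half-plane.*

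Take $F=f+ig$ with $g\prec f$. By the Hermite–Biehler theorem, the case $\kappa=0$ is Brändén's strict interlacing theorem. For $\kappa>0$, strict interlacing fails for every such pair, and $\kappa$ measures the failure exactly.

The main tool is an identity for more general products. Fix $n,m\ge1$ and put $d=\min(n,m)$. Call positive numbers $\gamma_0=1,\gamma_1,\dots,\gamma_d$ *admissible* if
$$
J(y)=\sum_{k=0}^d\gamma_k\binom nk\binom mk y^k
$$
is real-rooted. For admissible $\gamma$ and a nonzero real polynomial $Q$, put
$$
f\star h=\sum_{k=0}^d\gamma_k\,\frac{f^{(k)}}{k!}\,\frac{h^{(k)}}{k!}\,Q^k
\qquad(\deg f\le n,\ \deg h\le m).
$$
The *Cauchy index* $\operatorname{Ind}_I$ of a real rational function is the number of its jumps from $-\infty$ to $+\infty$ in $I$, minus the number of its jumps from $+\infty$ to $-\infty$.

**Theorem D.** *Let $I$ be a component of $\{x\in\mathbb R:Q(x)\neq0\}$, and let $\sigma=\pm1$ be the sign of $Q$ on $I$. Assume that $I$ is bounded or that $\sigma=1$. Let $f$ and $h$ be real-rooted of degrees $n$ and $m$, and nonzero at the finite endpoints of $I$. If each of them has only simple zeros and $g\prec f$, then*
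$$
\operatorname{Ind}_I\frac{g\star h}{f\star h}=N_I(f)-\sigma N_I(h). \tag{1}
$$
*Whether or not the zeros are simple,*
$$
N_I(f\star h)\ge |N_I(f)-\sigma N_I(h)|. \tag{2}
$$

The product $\diamond$ is the case $Q=x(x+1)$, $\gamma_k=k!/(r)_k$, which is admissible by Lemma 5. The numbers $\gamma_k=k!\lambda_k/\lambda_0$ are also admissible for every positive multiplier sequence $(\lambda_k)$, because $\sum_k k!\binom nk\binom mk y^k$ is real-rooted by Schur's theorem [2, Theorem 1].

We prove Theorem C and the two inequalities of Corollary B for every admissible product with $Q=x(x+1)$. Section 6 shows that neither admissibility nor the real-rootedness of the factors can be dropped.

## 2. The index formula

Let $\mathbb H$ be the open upper half-plane. For $\zeta\in\overline{\mathbb H}\setminus\{0\}$ we take $\arg\zeta\in[0,\pi]$. We write $\operatorname{Arg}$ for the principal argument and $e_k$ for the elementary symmetric polynomials. Put
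$$
M(z,w)=\sum_{k=0}^d(-1)^k\gamma_k\,e_{n-k}(z)\,e_{m-k}(w),
\qquad z\in\mathbb C^n,\ w\in\mathbb C^m .
$$

We use the Grace–Walsh–Szegő theorem in the following form (see [1]). If $P$ is symmetric and of degree at most one in each variable, and $z\in\mathbb H^n$, then $P(z)=P(\zeta,\dots,\zeta)$ for some $\zeta\in\mathbb H$. It is applied to a similar polynomial in [5].

**Lemma 1.** *Let $z\in\mathbb H^n$. Then $M(z,w)\neq0$ if $w\in\mathbb H^m$, and also if $w\in\mathbb R^m$ has at most one zero coordinate.*

*Proof.* Let $w\in\mathbb H^m$. Applying the Grace–Walsh–Szegő theorem in $z$ and then in $w$ gives $\zeta,\omega\in\mathbb H$ with
$$
M(z,w)=\zeta^n\omega^mJ\bigl(-1/(\zeta\omega)\bigr).
$$
All zeros of $J$ are negative, and $\zeta\omega$ is not a positive real number. So $M(z,w)\ne0$.

Now let $w\in\mathbb R^m$ have exactly $s\le1$ zero coordinates. Then $s\le d$ and $e_{m-s}(w)\ne0$, so $M(\cdot,w)$ is not the zero polynomial. It is a locally uniform limit of polynomials without zeros in $\mathbb H^n$. By Hurwitz's theorem it has no zeros there. ∎

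Let $D=\{(z,w)\in\mathbb H^n\times\overline{\mathbb H}^{\,m}:M(z,w)\ne0\}$. At points with no zero coordinate, put
$$
R(z,w)=\frac{M(z,w)}{\prod_i z_i\prod_j w_j}
=\sum_{k=0}^d(-1)^k\gamma_k\,e_k(1/z)\,e_k(1/w),
$$
where reciprocals are taken coordinatewise.

**Lemma 2.** *There is a continuous argument $\Theta$ of $M$ on $D$ with the following property. If $(z,w)\in D$ has no zero coordinate and $\operatorname{Re}R(tz,tw)>0$ for all $t\ge1$, then*
$$
\Theta(z,w)=\sum_i\arg z_i+\sum_j\arg w_j+\operatorname{Arg}R(z,w). \tag{3}
$$

*Proof.* The segment from a point of $D$ to $(i,\dots,i)$ lies in $\mathbb H^{n+m}$, except possibly for its initial point. By Lemma 1, $D$ is therefore star-shaped. Hence $M$ has a continuous argument $\Theta$ on $D$.

Choose $C>0$ such that $|R-1|<1/2$ whenever all coordinates have modulus greater than $C$. The points of $\mathbb H^n\times\overline{\mathbb H}^{\,m}$ with all coordinates of modulus greater than $C$ form a connected set $W\subset D$. On $W$, both sides of (3) are continuous arguments of $M$. After adding a multiple of $2\pi$ to $\Theta$, we may assume that (3) holds on $W$.

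Now let $(z,w)$ be as in the statement. Both sides of (3) are continuous arguments of $M$ along the ray $\{(tz,tw):t\ge1\}$. This ray meets $W$, so the two sides agree on all of it. ∎

**Proposition 3.** *Let $I=(\alpha,\beta)$, $\sigma$ and $h$ be as in Theorem D, and suppose that the zeros of $h$ are simple. Let $F\in\mathbb C[x]$ have degree $n$ and all its zeros in the open lower half-plane. Put $G=F\star h$. Then $G$ has no zero in $I$. Every continuous argument $\psi$ of $G/F$ on $I$ has limits in $\pi\mathbb Z$ at both ends of $I$, and*
$$
\psi(\beta-)-\psi(\alpha+)=\sigma\pi N_I(h).
$$

*Proof.* We may assume that $F=\prod_i(x-\zeta_i)$ and $h=\prod_j(x-\xi_j)$. For $x\in I$ put
$$
\rho=\sqrt{|Q(x)|},\qquad z_i=\frac{x-\zeta_i}{\rho},\qquad w_j=-\sigma\,\frac{x-\xi_j}{\rho}.
$$
Then $z\in\mathbb H^n$, and $w$ is real with at most one zero coordinate. So $(z,w)\in D$ by Lemma 1. We have
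$$
e_{n-k}(z)=\rho^{k-n}\frac{F^{(k)}(x)}{k!},\qquad
e_{m-k}(w)=(-\sigma)^{m-k}\rho^{k-m}\frac{h^{(k)}(x)}{k!}.
$$
Since $\sigma\rho^2=Q(x)$, it follows that
$$
M(z,w)=(-\sigma)^m\rho^{-n-m}G(x).
$$
Thus $G(x)\neq0$. Moreover, $M/\prod_i z_i=(-\sigma)^m\rho^{-m}G/F$. So, up to an additive constant in $\pi\mathbb Z$,
$$
\psi(x)=\Theta(z,w)-\sum_i\arg z_i .
$$

We evaluate this near the ends of $I$. The number $R(tz,tw)-1$ is a finite sum of terms. Each term is $\gamma_kt^{-2k}$ times a product of $k\ge1$ of the quantities
$$
-\frac1{z_iw_j}=\frac{Q(x)}{(x-\zeta_i)(x-\xi_j)} .
$$
At a finite end of $I$ these quantities tend to $0$, because $Q$ vanishes there and $Fh$ does not. At an infinite end their principal arguments tend to $0$, because $Q>0$ on $I$.

In both cases, $\operatorname{Re}R(tz,tw)>0$ for all $t\ge1$ once $x$ is close enough to the end, and $\operatorname{Arg}R(z,w)\to0$. Lemma 2 therefore gives, at both ends,
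$$
\Theta(z,w)-\sum_i\arg z_i=\pi\cdot\#\{j:\sigma(x-\xi_j)>0\}+o(1).
$$
As $x$ traverses $I$, the count on the right changes by $\sigma N_I(h)$. ∎

**Proof of Theorem D.** First suppose that $f$ and $h$ have simple zeros and that $g\prec f$. Then $g/f=\sum_j\mu_j/(x-x_j)$, where the $x_j$ are the zeros of $f$ and all $\mu_j>0$. Hence $\operatorname{Ind}_I(g/f)=N_I(f)$. Also, a zero of $F=f+ig$ satisfies $g/f=i$, and so lies in the open lower half-plane. Thus Proposition 3 applies to
$$
G=F\star h=f\star h+i\,(g\star h).
$$

We use the classical relation between the Cauchy index and the argument. Let $A\not\equiv0$ and $B$ be real polynomials such that $A+iB$ has no zero in $I$, and let $\varphi$ be a continuous argument of $A+iB$ on $I$. The function $\arctan(B/A)-\varphi$ is locally constant away from the zeros of $A$. Its jump at a zero of $A$ is $\pi$ times the contribution of that point to the Cauchy index. Therefore
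$$
\pi\operatorname{Ind}_I(B/A)=\bigl[\arctan(B/A)-\varphi\bigr]_{\alpha+}^{\beta-}. \tag{4}
$$

Let $\varphi$ be a continuous argument of $F$, so that $\varphi+\psi$ is one of $G$. The function $\tan\varphi=g/f$ has finite limits at both ends of $I$. The limits of $\psi$ lie in $\pi\mathbb Z$, so $\tan(\varphi+\psi)$ has the same finite limits. In particular $f\star h\not\equiv0$. Subtracting (4) for $F$ from (4) for $G$ gives
$$
\operatorname{Ind}_I\frac{g\star h}{f\star h}-N_I(f)
=-\frac{\psi(\beta-)-\psi(\alpha+)}{\pi}=-\sigma N_I(h).
$$
This is (1). Taking $g=f'$ gives (2) in the case of simple zeros.

In general, approximate $f$ and $h$ by polynomials of the same degrees, with simple real zeros and the same values of $N_I$. The zeros in $I$ of the approximating products stay bounded. This is clear if $I$ is bounded. Otherwise $Q>0$ on $I$, and $(f\star h)/(fh)\ge1$ at every point of $I$ outside the convex hull of the zeros of $fh$. The same holds for the approximants.

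At a finite endpoint of $I$ we have $f\star h=fh\neq0$. So in all cases $f\star h\not\equiv0$, and no zero is lost at an end of $I$. Hurwitz's theorem now gives (2). ∎

## 3. Algebra of the diamond product

From now on $Q=x(x+1)$. Write $j^{\underline k}=j(j-1)\cdots(j-k+1)$, and put
$$
Lf=Qf'+rxf .
$$
Leibniz's rule gives
$$
(Lf)^{(k)}=Qf^{(k+1)}+(kQ'+rx)f^{(k)}+k(k-1+r)f^{(k-1)} .
$$
Substituting this into the definition of $\diamond$, and shifting the index in the last term, gives $(Lf)\diamond h=L(f\diamond h)$. Since $1\diamond h=h$, we obtain
$$
\bigl(p(L)1\bigr)\diamond h=p(L)h\qquad\text{for every polynomial }p. \tag{5}
$$
Direct computation also gives
$$
\begin{aligned}
(L-u)\,x^u(x+1)^v&=(r+u+v)\,x^{u+1}(x+1)^v,\\
(L+r+v)\,x^u(x+1)^v&=(r+u+v)\,x^u(x+1)^{v+1}.
\end{aligned} \tag{6}
$$

For $f=\sum_kf_kx^k$ define
$$
p_f(j)=\sum_kf_k\,\frac{j^{\underline k}}{(r)_k}.
$$
By (6), $p_f$ is the unique polynomial with $f=p_f(L)1$. So (5) yields
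$$
p_{f\diamond h}=p_f\,p_h. \tag{7}
$$
This identity is due to Wagner for $r=1$, and appears in [6] for general $r$. It shows that, for monic $f$ and $h$ of degrees $n$ and $m$, the product $f\diamond h$ has degree $n+m$ and leading coefficient
$$
\ell(n,m)=\frac{(r)_{n+m}}{(r)_n(r)_m}. \tag{8}
$$
Finally, the binomial series gives
$$
(1-t)^{-r}f\Bigl(\frac t{1-t}\Bigr)=\sum_{j\ge0}\frac{(r)_j}{j!}\,p_f(j)\,t^j\qquad(|t|<1). \tag{9}
$$

Let $\mathcal S_{u,v}$ be the set of polynomials $x^u(x+1)^vK$, where $K$ is a nonzero real polynomial whose zeros are all simple and in $(-1,0)$. Constant $K$ is allowed. The next lemma is a standard Rolle-type argument; compare [3, Lemma 4.4].

**Lemma 4.** *If $-r-v<s<u$, then $L-s$ maps $\mathcal S_{u,v}$ into itself and raises degrees by one.*

*Proof.* Let $P=x^u(x+1)^vK$, where $K$ has zeros $\xi_1,\dots,\xi_l$. Then
$$
(L-s)P=x^u(x+1)^v\cdot QK\left(\frac{u-s}{x}+\frac{r+v+s}{x+1}+\sum_{i=1}^l\frac1{x-\xi_i}\right).
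$$
The bracket has $l+2$ poles, all with positive residues. So it vanishes in each of the $l+1$ gaps between them. Its product with $QK$ is a polynomial of degree $l+1$, so these are all the zeros of that product. ∎

**Lemma 5.** *For $n\ge m\ge0$, the polynomial*
$$
J_{n,m}(y)=\sum_{k=0}^m\frac{n^{\underline k}\,m^{\underline k}}{k!\,(r)_k}\,y^k
$$
*has $m$ simple negative zeros. In particular, $\gamma_k=k!/(r)_k$ is admissible for all degrees.*

*Proof.* By (5), (6) and Lemma 4,
$$
x^m\diamond x^n=\frac{L(L-1)\cdots(L-m+1)}{(r)_m}\,x^n\in\mathcal S_{n,0}.
$$
So $x^m\diamond x^n$ has $m$ simple zeros in $(-1,0)$. By the definition of $\diamond$, it equals $x^{n+m}J_{n,m}(1+1/x)$. ∎

## 4. Proofs of Theorem C and of the inequalities

All assertions in this section are trivial if a factor is constant, so let the degrees be $n,m\ge1$. Every admissible product with $Q=x(x+1)$ has the following two properties:

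* $f\star h$ has degree $n+m$, and its leading coefficient is $J(1)>0$ times that of $fh$;
* $f\star h$ agrees with $fh$ at $0$ and at $-1$.

The intervals $(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$ satisfy the hypothesis of Theorem D, with $\sigma=1,-1,1$ respectively.

**Proof of Theorem C.** The polynomial $G=F\star h$ is nonzero at $0$ and $-1$. By Proposition 3 it has no other real zero, and along the real line the argument of $G/F$ increases by
$$
\pi\kappa-\pi(m-\kappa)=\pi(2\kappa-m).
$$
If a polynomial of degree $l$ has no real zeros and $U$ zeros in $\mathbb H$, its argument increases by $\pi(2U-l)$ along the real line. Hence the number $U$ of zeros of $G$ in $\mathbb H$ satisfies
$$
(2U-n-m)+n=2\kappa-m .
$$
So $U=\kappa$. ∎

**Proof of the inequalities in Corollary B.** If $fh$ does not vanish at $0$ or $-1$, then (2) shows that the type $c$ of the product satisfies
$$
c_0\ge a_0+b_0,\qquad c_+\ge|a_+-b_+|,\qquad c_-\ge|a_--b_-|. \tag{10}
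$$
Subtracting the three lower bounds from $n+m$ leaves $2\min(a_+,b_+)+2\min(a_-,b_-)$.

In general, move any zeros of $f$ and $h$ at $0$ or $-1$ slightly into $(-1,0)$. This does not change their types. The degree of the product is always $n+m$, and the sets $[-1,0]$ and $\mathbb R$ are closed. So both bounds pass to the limit. ∎

**Necessity in Theorem A.** Condition 1 and the lower bounds in condition 2 are (10). Condition 3 holds because $f\diamond h$ and $fh$ have the same signs at $-\infty$, $-1$, $0$ and $+\infty$. Condition 4 holds because $f\diamond h$ has degree $n+m$.

It remains to prove the upper bounds in condition 2. Let $V$ denote the number of sign changes of a sequence after zero terms are deleted. We use three classical facts.

* The number of zeros of a real power series in $(0,1)$, if it converges there, is at most $V$ of its coefficients. This is Descartes' rule [11, Part V].
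* For a real-rooted polynomial, $V$ of the coefficients equals the number of positive zeros [11, Part V].
* Pascal's matrix $\bigl(\binom jk\bigr)$ is totally nonnegative, so applying it to a sequence does not increase $V$ [8].

Since $p_f(j)=\sum_k\binom jk\,k!f_k/(r)_k$, the last two facts give $V\bigl((p_f(j))_{j\ge0}\bigr)\le a_+$. Likewise $V\bigl((p_h(j))_{j\ge0}\bigr)\le b_+$.

Restrict to the indices at which both sequences are nonzero. Each sign change of their termwise product is then a sign change of one of them. By (7),
$$
V\bigl((p_{f\diamond h}(j))_{j\ge0}\bigr)\le a_++b_+ .
$$
Apply Descartes' rule to the series (9) for $f\diamond h$. Since $t\mapsto t/(1-t)$ maps $(0,1)$ diffeomorphically onto $(0,\infty)$, we get $c_+\le a_++b_+$.

The substitution $x\mapsto-1-x$ commutes with $\diamond$ and exchanges the two outer intervals. So also $c_-\le a_-+b_-$. ∎

## 5. Every permitted type occurs

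Call a pair $(f,h)$ *good* if both polynomials are real-rooted and nonzero at $0$ and $-1$, and all complex zeros of $f\diamond h$ are simple.

**Lemma 6.** *For all integers $a_0,b_0,u,v\ge0$, there is a good pair of types $(v,a_0,u)$ and $(v,b_0,u)$ whose product has all its zeros in $(-1,0)$.*

*Proof.* Let $B=x^u(x+1)^v$. By (6), the zeros of $p_B$ are the numbers $i$ with $0\le i<u$ and the numbers $-r-j$ with $0\le j<v$, where $i,j$ are integers. These all lie in $(-r-v,u)$, and so does $-r/2$.

By Lemma 4 we may write
$$
(L+r/2)^{a_0}B=B\tilde f,\qquad (L+r/2)^{b_0}B=B\tilde h,
$$
where $\tilde f$ and $\tilde h$ have degrees $a_0$ and $b_0$, and all their zeros are simple and in $(-1,0)$. By (5) and Lemma 4,
$$
(B\tilde f)\diamond(B\tilde h)=(L+r/2)^{a_0}p_B(L)(B\tilde h)\in\mathcal S_{u,v}.
$$
This product has degree $a_0+b_0+2u+2v$. It therefore has $a_0+b_0+u+v$ simple zeros in $(-1,0)$.

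For $\varepsilon>0$ put
$$
f_\varepsilon=(x-\varepsilon)^u(x+1+\varepsilon)^v\tilde f,\qquad
h_\varepsilon=(x-\varepsilon)^u(x+1+\varepsilon)^v\tilde h,\qquad
P_\varepsilon=f_\varepsilon\diamond h_\varepsilon .
$$
The two factors have the required types. As $\varepsilon\to0$, the polynomial $P_\varepsilon$ has $a_0+b_0+u+v$ simple real zeros converging to those just found.

We locate the remaining $u+v$ zeros. For every $k\ge0$, locally uniformly in $y\in\mathbb C$,
$$
\varepsilon^{k-u}f_\varepsilon^{(k)}(\varepsilon^2y)\to(-1)^{u-k}u^{\underline k}\,\tilde f(0),
\qquad \varepsilon^{-2}Q(\varepsilon^2y)\to y.
$$
The first limit is $0$ when $k>u$. The analogous limit holds for $h_\varepsilon$, and hence
$$
\varepsilon^{-2u}P_\varepsilon(\varepsilon^2y)\to\tilde f(0)\tilde h(0)\,J_{u,u}(y).
$$
By the symmetry $x\mapsto-1-x$,
$$
\varepsilon^{-2v}P_\varepsilon(-1-\varepsilon^2y)\to\tilde f(-1)\tilde h(-1)\,J_{v,v}(y).
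$$
By Lemma 5, for small $\varepsilon$ the polynomial $P_\varepsilon$ has $u$ simple zeros just to the left of $0$, and $v$ simple zeros just to the right of $-1$. This accounts for all its zeros. ∎

**Lemma 7.** *Let $(f,h)$ be good, and let $I$ be $(0,\infty)$ or $(-\infty,-1)$. Each of the following changes can be made so that the pair remains good.*

(i) *Add a zero in $I$ to one chosen factor. The type of the product changes only by one more zero in $I$.*

(ii) *Add a zero in $I$ to each factor. The type of the product does not change.*

*Proof.* We may take $f$ and $h$ monic, of degrees $n,m\ge0$. Put $\nu=r+n+m$ and
$$
f_T=\Bigl(1-\frac{(r+n)x}{T}\Bigr)f,\qquad h_T=\Bigl(1-\frac{(r+m)x}{T}\Bigr)h .
$$
Let $T\to+\infty$ if $I=(0,\infty)$, and let $T\to-\infty$ otherwise.

Both $f_T\diamond h$ and $f_T\diamond h_T$ tend to $f\diamond h$. The zeros of $f\diamond h$ are simple and differ from $0$ and $-1$. So for large $|T|$, each of them has exactly one zero of the new product nearby. By conjugation symmetry, real zeros stay real, and they stay in the same interval. Non-real zeros stay non-real.

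To find the additional zeros, we rescale. Bilinearity and (8) give
$$
\begin{aligned}
T^{-n-m}(f_T\diamond h)(Ty)&\to\ell(n,m)\,y^{n+m}\,(1-\nu y),\\
T^{-n-m}(f_T\diamond h_T)(Ty)&\to\ell(n,m)\,y^{n+m}\,\bigl(1-2\nu y+\nu(\nu+1)y^2\bigr).
\end{aligned}
$$
In the first case, the one additional zero is real and asymptotic to $T/\nu$, so it lies in $I$. Since $\diamond$ is commutative, this proves (i).

In the second case, the quadratic has discriminant $-4\nu<0$. So the two additional zeros form a non-real conjugate pair tending to infinity. This proves (ii). ∎

**Sufficiency in Theorem A.** Assume conditions 1–4, and put
$$
k_\pm=\frac{a_\pm+b_\pm-c_\pm}{2},\qquad k_0=\frac{c_0-a_0-b_0}{2}.
$$
These are integers with $0\le k_\pm\le\min(a_\pm,b_\pm)$ and $0\le k_0\le k_++k_-$. Choose integers $0\le u\le k_+$ and $0\le v\le k_-$ with $u+v=k_0$.

Lemma 6 gives a good pair of types $(v,a_0,u)$ and $(v,b_0,u)$ whose product has type $(0,c_0,0)$.

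Apply Lemma 7(ii) $k_+-u$ times in $(0,\infty)$ and $k_--v$ times in $(-\infty,-1)$. The factors now have types $(k_-,a_0,k_+)$ and $(k_-,b_0,k_+)$. The product still has type $(0,c_0,0)$.

Finally, use Lemma 7(i) to add $a_\pm-k_\pm$ zeros to the first factor and $b_\pm-k_\pm$ zeros to the second, in the respective outer intervals. The factors now have types $a$ and $b$. Since $a_\pm+b_\pm-2k_\pm=c_\pm$, the product has type $c$. ∎

Taking $c=(|a_--b_-|,\ a_0+b_0,\ |a_+-b_+|)$ proves the last assertion of Corollary B.

## 6. The hypotheses are needed

**Admissibility.** Take $Q=x(x+1)$, $f=(x+\frac12)^n$ and $h=(x+\frac12)^m$. Then
$$
f\star h=(x+\tfrac12)^{n+m}\,J\Bigl(1-\frac1{(2x+1)^2}\Bigr).
$$
A non-real zero of $J$ produces a non-real zero of $f\star h$, so (2) fails on $(-1,0)$. Thus, among positive sequences with $\gamma_0=1$, Theorem D holds exactly for the admissible ones.

**Real-rootedness of the factors.** A single pair of non-real zeros in one factor can create arbitrarily many in the product. Let $h=K^2$, where all zeros of $K$ are simple and in $(-1,0)$. Let $f=x^2+T$ with $T>0$. Then
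$$
T^{-1}(f\diamond h)=h+T^{-1}(x^2\diamond h).
$$
At each zero $\xi$ of $K$,
$$
(x^2\diamond h)(\xi)=\frac{Q(\xi)^2\,h''(\xi)}{r(r+1)}>0 .
$$
So $f\diamond h$ is positive on a real neighbourhood of $\xi$ that does not depend on $T$. By Hurwitz's theorem, two of its zeros tend to $\xi$ as $T\to\infty$, and these must eventually be non-real. For large $T$, the product therefore has at least $\deg h$ non-real zeros, although $f$ has only two and all zeros of $h$ lie in $(-1,0)$.
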